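# When is the isogeometric Taylor–Hood element stable uniformly in the degree?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sogn and Takacs record the conjecture that the inf-sup constant of the isogeometric Taylor–Hood element for the Stokes problem is independent of the spline degree $p$. We show that on the $d$-cube, for maximally smooth pressures, this constant is comparable to
$$\min\{1,\ \log(2/h)/(ph)\}^{(d-1)/2}.$$
So the conjecture holds for $p\lesssim h^{-1}\log(2/h)$ and fails beyond. We characterize uniform stability for every smoothness, find the sharp rate for the classical $C^0$ element, and treat curved patches. The main tool is a splitting of spline spaces that is stable at every length scale, uniformly in $p$.

## 1. Results

Let $I=(0,1)$ and $d\ge2$. In each coordinate direction take a partition $0=x_0<\dots<x_n=1$ with $n\ge2$. The partitions may differ between directions. Let $h$ be the largest element length, and assume all element lengths are at least $h/\rho$.

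Let $S_p^m$ be the splines of degree $p$ and class $C^{p-m}$, so $m$ is the knot multiplicity. For $1\le m\le p$ put
$$Q=S_p^m,\qquad W=S_{p+1}^m,\qquad V=S_{p+1}^{m+1}.$$
Then $Q$, $xQ$ and $W$ lie in $V$. A subscript $0$ denotes zero values at both endpoints. The Taylor–Hood pair is $\mathbf V=(V_0^{\otimes d})^d$, $\mathbf Q=Q^{\otimes d}$, with inf-sup constant
$$\beta=\inf_{q\in\mathbf Q,\ \int q=0}\ \sup_{v\in\mathbf V}\frac{(\operatorname{div}v,q)}{\|\nabla v\|\,\|q\|}.$$
Unmarked norms are $L^2$ norms. The case $m=1$ is the maximally smooth isogeometric element, and $m=p$ is the classical finite element.

### Previous results

The pair was introduced by Buffa, de Falco and Sangalli [5]. Bressan and Sangalli [4] proved stability uniformly in $h$ for each fixed degree. Sogn and Takacs [14, §§3.3–3.4] report extensive numerical evidence for independence of $p$ and call it an unproven conjecture. I know of no degree-explicit bound for smooth splines.

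Degree-uniform stability is known for other polynomial pairs [1, 2, 3], and deterioration of the classical Taylor–Hood element has been observed numerically [1]. For divergence-conforming splines, the stability theory imposes the tangential boundary condition weakly [8]; the strong no-slip condition is not covered (see [15, §3.2]).

### New results

Put
$$\gamma=\min\Big\{1,\Big(\frac{\log(2/h)}{ph}\Big)^{1/2}\Big\},\qquad \eta_m=\Big(\frac{\log(1+m)}m\Big)^{1/2}.$$
Below, $c,C>0$ depend only on $d$, $\rho$ and any displayed subscripts.

**Theorem 1.** For all $h$ and all $1\le m\le p$,
$$c_m\,\gamma^{d-1}\le\beta\le C\min\{\gamma,\eta_m\}^{d-1}.$$
Hence a family of Taylor–Hood pairs is uniformly stable **if and only if** both $m$ and $ph/\log(2/h)$ stay bounded. Moreover, for $m=p$,
$$c\,p^{-(d-1)/2}\le\beta\le C\,p^{-(d-1)/2}.$$

**Theorem 2.** Let $G:I^d\to\Omega$ be bi-Lipschitz and of class $W^{2,\infty}$. Map the pressures by composition, and let $\beta_G$ be the inf-sup constant on $\Omega$.

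1. If the velocities are mapped by the Piola transform, then $c_G\beta\le\beta_G\le C_G\beta$.
2. If they are mapped by composition, as in [14], then $\beta_G\ge c_{G,m}$ whenever $ph\le c_{G,m}$. Also, $\beta_G\le C_G\min\{\gamma,\eta_m\}$ for all $p,m,h$.

**Theorem 3.** Let $q\in\mathbf Q$ have mean zero and vanish on the faces of $I^d$ of codimension two. Then $q=\operatorname{div}v$ with $\|\nabla v\|\le C_m\|q\|$ and
$$v_i\in Q_0\otimes\dots\otimes W_0\otimes\dots\otimes Q_0\qquad(W_0\text{ in position }i).$$

The conditions on $q$ are necessary. Thus the divergence-conforming pair with strong no-slip conditions is stable uniformly in all $p$ and $h$, for bounded $m$.

**Theorem 4.** Let $r\in\{1,2\}$ and $S=S_p^m\subset H^r(I)$. There is a projection of $L^2(I)$ onto $S$ whose norms on $L^2$ and on $H^r$ are both at most $C_m$. The same holds with $S\cap H_0^r$ and $H_0^r$ in place of $S$ and $H^r$.

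Two cases remain undecided. For non-affine $G$ with composed velocities, Theorem 2 leaves the window $h^{-1}\lesssim p\lesssim h^{-1}\log(2/h)$. For unbounded $m<p$, Theorem 1 proves deterioration but not its exact rate.

### Method

Montardini, Takacs and Tani [11], building on [9, 16], split a spline space stably into a regular part, which satisfies a degree-independent inverse inequality, and a small part caused by the boundary. They then tensorize the splitting to build a fast Poisson solver.

Their splitting acts at the single scale $h$. We construct such a splitting at every scale, down to the thinnest boundary layer in the space. Tensorizing then reduces Stokes stability to comparing two $2\times2$ matrices.

## 2. Conventions

Constants in $\lesssim$ and $\approx$ depend on $d,\rho,m$, unless said to be uniform in $m$. Put
$$\Lambda=h^{-1}\log\big(1+\min\{p,1/h\}\big),\qquad \Xi=p(p+\Lambda).$$
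Then $\gamma^2\approx\min\{1,\Lambda/p\}\approx p\Lambda/\Xi$. "Vanishing to order $r$" means that the derivatives of order less than $r$ vanish.

We use one-dimensional Sobolev interpolation inequalities, polynomial inverse estimates, and the following facts.

- **(F1)** For $r\in\{1,2\}$ and $p\ge r-1$, the $L^2$ projection $P$ onto $S_p^m$ satisfies $\|f-Pf\|\le C\min\{h,1/(p+1)\}^r\|f^{(r)}\|$. The bound in $h$ is from [12]; the bound in $p$ is classical polynomial approximation.
- **(F2)** For bounded $p$, if $S_p^m\subset H^r$, there is a local projection $\Pi$ onto $S_p^m$ with $\|\Pi f\|\lesssim\|f\|$ and $\|(\Pi f)^{(r)}\|\lesssim\|f^{(r)}\|$ [13].
- **(F3)** Every $q\in L^2(I^d)$ of mean zero equals $\operatorname{div}u$ for some $u\in H^1_0(I^d)^d$ with $\|\nabla u\|\le C\|q\|$.
- **(F4)** The interpolation space $[L^2(I),H^2_0(I)]_{1/2}$ is $H^1_0(I)$.

## 3. Endpoint values of splines

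### 3.1 An accretive operator

Let $k\ge1$, and let $\sigma$ be a finite multiset in $(0,\infty)$ with multiplicities at most $k$. In $L^2(0,\infty)$ define
$$X_k(\sigma)=\operatorname{span}\{(\tau-x)_+^{k-i}:\ \tau\in\sigma,\ 1\le i\le\operatorname{mult}(\tau)\},\qquad A_kf=xf+k\int_x^\infty f .$$
Direct calculation gives
$$A_k(\tau-x)_+^{k-i}=\tau(\tau-x)_+^{k-i}+\tfrac{i-1}{k-i+1}(\tau-x)_+^{k-i+1}$$
and
$$(A_kf,f)=\int xf^2+\frac k2\Big(\int f\Big)^2. \tag{1}$$
So $A_k$ preserves $X_k(\sigma)$, and its eigenvalues there are the elements of $\sigma$. Its trace there is their sum $\Sigma\sigma$.

Put $\Phi(f)=\int_0^\infty(2f-f^2)$ and $L_k(\sigma)=\max_{X_k(\sigma)}\Phi$. For any orthonormal basis $(e_i)$ of $X_k(\sigma)$ we have $L_k(\sigma)=\sum_i(\int e_i)^2$. Write $\sigma-y$ for the multiset of positive differences $\tau-y$, $\tau\in\sigma$.

**Lemma 5.**

(a) If $X_k(\sigma)\subset X_l(\sigma')$ and $l\ge k$, then $l\,(L_l(\sigma')-L_k(\sigma))\le2(\Sigma\sigma'-\Sigma\sigma)$. In particular $kL_k(\sigma)\le2\Sigma\sigma$.

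(b) For $y\ge0$, $\ L_k(\sigma)\le y+L_k(\sigma-y)\le L_k(\sigma)+2y$.

*Proof.* (a) Extend an orthonormal basis of the smaller space to the larger one. Then $\Sigma\sigma'=\sum(A_le_i,e_i)$. By (1), the old vectors contribute at least $\Sigma\sigma$, and each new one contributes at least $\frac l2(\int e_i)^2$.

(b) For the first inequality, use $2f-f^2\le1$ on $(0,y)$. For the second, let $\sigma'$ consist of the elements of $\sigma$ above $y$ and $k$ copies of $y$. Then $X_k(\sigma')$ is the orthogonal sum of the polynomials of degree less than $k$ on $(0,y)$ and a translate of $X_k(\sigma-y)$. Hence $L_k(\sigma')=y+L_k(\sigma-y)$. By (a), deleting the copies of $y$ lowers $L_k$ by at most $2y$. ∎

**Lemma 6.** Suppose $\sigma\cup\{\tau\}$ has multiplicities at most $k$. For every integer $N\ge9$,
$$(k+1)L_{k+1}(\sigma\cup\{\tau\})\ge kL_k(\sigma)+\tau, \tag{2}$$
$$(k+N)L_{k+N}(\sigma\cup\{\tau\})\ge kL_k(\sigma)+(2-9/N)\tau. \tag{3}$$
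Also, $kL_k(\sigma)$ is nondecreasing in $k$.

*Proof.* On continuous splines of degree $l$ use the polar derivative $D_\zeta u=u-(x-\zeta)u'/l$. It satisfies
$$D_\zeta(\tau-x)_+^j=(1-j/l)(\tau-x)_+^j+(j/l)(\tau-\zeta)(\tau-x)_+^{j-1}.$$
Consequently:

- For $\zeta\le0$, $D_\zeta$ is a bijection from $X_{l+1}(\cdot)$ to $X_l(\cdot)$ with the same knots.
- $D_\tau$ maps $X_{l+1}(\sigma\cup\{\tau\})$ onto $X_l(\sigma)$ and kills $(\tau-x)_+^l$. So a preimage $u$ can be chosen with $u(0)=1$.

If $\zeta=0$ or $u(0)=1$, integration by parts gives
$$(l+1)\Phi(u)=l\,\Phi(D_\zeta u)+\zeta+l^{-1}\|(x-\zeta)u'\|^2. \tag{4}$$
Taking $\zeta=\tau$ proves (2), and $\zeta=0$ proves monotonicity.

For (3), let $s_0$ maximize $\Phi$ on $X_k(\sigma)$, and define $s_i\in X_{k+i}(\sigma)$ by $D_0s_i=s_{i-1}$. The operator $D_0$ commutes with $x\,d/dx$, and
$$\|g-xg'/l\|^2=(1+1/l)\|g\|^2+l^{-2}\|xg'\|^2\ge\|g\|^2.$$
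Thus $\|xs_i'\|$ is nonincreasing for $i\ge1$. Now put $l=k+N$ and $w=s_N$. Summing (4) gives
$$l\Phi(w)\ge kL_k(\sigma)+(N/l)\|xw'\|^2. \tag{5}$$

Choose $u\in X_{l+1}(\sigma\cup\{\tau\})$ with $D_\tau u=w$ and $u(0)=1$. Put $g=u'$, $\theta=1-9/N$ and $s=D_{-\theta\tau}u\in X_l(\sigma\cup\{\tau\})$. Two applications of (4) give
$$l\Phi(s)=l\Phi(w)+(1+\theta)\tau+\frac1l\int\big[(1-\theta^2)\tau^2-2(1+\theta)\tau x\big]g^2. \tag{6}$$
We have $lw'=(l-1)g-(x-\tau)g'$. Expand $\|xw'\|^2$, drop the term with $g'^2$, and integrate the cross term by parts:
$$l^2\|xw'\|^2\ge(l-1)(l+2)\int x^2g^2-2(l-1)\tau\int xg^2 .$$
Since $2\le N\le l$, this implies $N\|xw'\|^2\ge\int(Nx^2-2\tau x)g^2$. With (5) and (6),
$$l\Phi(s)\ge kL_k(\sigma)+(1+\theta)\tau+\frac1l\int\big[Nx^2-2(2+\theta)\tau x+(1-\theta^2)\tau^2\big]g^2 .$$
The bracket is nonnegative, because $N(1-\theta^2)\ge9\ge(2+\theta)^2$. ∎

### 3.2 Inversion of the knots

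Let $g_\tau=(1-\tau x)_+^{k-1}$ and define $U_kg_\tau=\tau^{-1}g_{1/\tau}$. The substitution $x=\tau\tau'y$ shows $(U_kg_\tau,U_kg_{\tau'})=(g_\tau,g_{\tau'})$. So $U_k$ extends to an isometry on the closed span of the $g_\tau$.

The map $\tau\mapsto g_\tau$ is $C^{k-1}$ with values in $L^2$, and its derivatives account for multiple knots. Hence $U_k$ maps $X_k(z)$ onto $X_k(1/z)$. For $f\in X_k(z)$,
$$A_kU_kA_kf=U_kf,\qquad f(0)=k\int U_kf,\qquad [U_kf]=(-1)^{k-1}[f], \tag{7}$$
where $[\cdot]$ is the jump at $x=1$. The first two identities are checked on $g_\tau$ and differentiated in $\tau$. For the third, only $\partial_\tau^{k-1}g_\tau$ at $\tau=1$ has a jump there. Its left limit is $(-1)^{k-1}(k-1)!$, and that of its image is $(k-1)!$.

From now on $k=p+1$. Extended by zero, $S=S_p^m$ equals $X_k(z)$, where $z$ contains each interior breakpoint $m$ times and the point $1$ exactly $k$ times.

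Let $\kappa_0,\kappa_1\in S$ represent evaluation at $0$ and $1$. Let $K(S)=(K_{ij})$ be their Gram matrix, so $K_{ij}=\kappa_i(j)$. Put $\sigma_j=(1-x_j)/x_j$, and let $\sigma^m$ contain each of $\sigma_1,\dots,\sigma_{n-1}$ exactly $m$ times.

**Lemma 7.** $K_{00}(S)=k^2(1+L_k(\sigma^m))$ and $|K_{01}(S)|\le k$.

*Proof.* The space $U_kS$ is the orthogonal sum of the polynomials of degree less than $k$ on $(0,1)$ and $X_k(\sigma^m)$ translated to $(1,\infty)$. Let $u\in X_k(\sigma^m)$ represent the integral. By (7), $U_k\kappa_0$ equals $k$ on $(0,1)$ and $ku(\cdot-1)$ on $(1,\infty)$. This gives $K_{00}$, and also $|K_{01}|=k|1-u(0)|$.

Let $v=A_k^{-1}u$. By (1), $\int v=(A_kv,v)\ge\frac k2(\int v)^2$. Hence $u(0)=k\int v\in[0,2]$. ∎

**Proposition 8.** Let $\varepsilon^2=1-K_{00}(Q)/K_{00}(V)$.

(a) $q(0)^2+q(1)^2\lesssim\Xi\|q\|^2$ for $q\in Q$.

(b) The smallest eigenvalue of $K(V)-K(Q)$ is $\gtrsim p\Lambda$. It is $\gtrsim p/h$ uniformly in $m$.

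(c) $\varepsilon\lesssim\min\{\gamma,\eta_m\}$ uniformly in $m$. If $m=p$, then $\varepsilon^2\le 2/p$.

*Proof.* Write $L_Q=L_k(\sigma^m)$ and $L_V=L_{k+1}(\sigma^{m+1})$. Since $\sigma_j\approx(n-j)/j$, we have $\sum_{j\le i}\sigma_j\approx n\log(1+i)$ for $1\le i<n$.

Put $J=\min\{n-1,k\}$, $y=\sigma_{J+1}$ and $\Sigma=\sum_{j\le J}\sigma_j$. Then $ky\lesssim n$ and $\Sigma\approx\Lambda$, uniformly in $m$.

(a) Lemma 5 gives
$$kL_Q\le ky+2m\Sigma. \tag{8}$$
Apply Lemma 7, and reflect the mesh for the other endpoint.

(b) Let $\Delta=(k+1)L_V-kL_Q$. By (2), $\Delta\ge\sigma_1\gtrsim n$, uniformly in $m$.

Next put $N=18(m+1)$ and $J'=\min\{n-1,\lfloor k/(N(m+1))\rfloor\}$. Starting from $X_1(\emptyset)$, use (3) to add each of $\sigma_1,\dots,\sigma_{J'}$ exactly $m+1$ times. The resulting order is at most $k+1$. By monotonicity,
$$(k+1)L_V\ge(2m+1)\sum_{j\le J'}\sigma_j\ge(2m+1)\Sigma-C_mn,$$
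where the last step uses $J\lesssim J'+1$. With (8), $\Delta\ge\Sigma-C_mn$. Together with $\Delta\gtrsim n$, this gives $\Delta\gtrsim\Lambda$.

By Lemma 7, the first diagonal entry of $K(V)-K(Q)$ is at least $2k+1+k\Delta$. The second obeys the same bound for the reflected mesh. The off-diagonal entry has modulus at most $2k+1$. This proves (b).

(c) All constants here are uniform in $m$. Lemma 5 gives
$$L_V\le y+L_{k+1}(\sigma^{m+1}-y)\le y+L_k(\sigma^m-y)+\frac{2\Sigma}{k+1}\le L_Q+2y+\frac{2\Sigma}{k+1}.$$
Thus $L_V-L_Q\lesssim\Lambda/k$. Repeated use of (2) gives
$$(k+1)L_V\ge m\sum_{j\le\min\{n-1,\,k/m\}}\sigma_j\gtrsim\Lambda/\eta_m^2.$$
By Lemma 7, $\varepsilon^2\le2/k+(L_V-L_Q)/(1+L_V)$. So $\varepsilon^2\lesssim\min\{1,\Lambda/p,\eta_m^2\}$.

If $m=p$, then $Q$ contains the zero extensions of the degree-$p$ polynomials on $(0,x_1)$ that vanish at $x_1$. Lemma 7 on one element gives $K_{00}(Q)\ge(k^2-1)/x_1$ and $K_{00}(V)\le(k+1)^2/x_1$. Hence $\varepsilon^2\le2/(k+1)$. ∎

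By (2), the bound (a) is sharp. For $2\le p\le1/h$ the trace constant is therefore of order $p\log p/h$, a logarithm above the growth suggested numerically in [7].

## 4. Inverse inequalities and boundary layers

In Sections 4 and 5, $S=S_p^m$ with $m\le p$. We also allow $n=1$ when $p\ge4$. Let
$$\delta=\min\{h/\rho,1/(4k)\},\qquad 0<t\le\delta,\qquad a=kt,\qquad \omega(x)=\frac{t\,x(1-x)}{x(1-x)+a}.$$
Then $\omega\le t$, $|\omega'|\le1/k$ and $(\omega^2)''\ge-8/k^2$. Also $\omega\approx x/k$ on $(0,a)$, and $\omega\approx t$ on $(a,1-a)$.

The next proof is a weighted form of the induction in [16].

**Lemma 9.** For $s\in S$ and $0\le j\le p-m$,
$$\|\omega^{j+1}s^{(j+1)}\|\lesssim\|\omega^js^{(j)}\|. \tag{9}$$
If $r\in\{1,2\}$, $r\le p-m$ and $f\in H^r$, then
$$\|\omega^rs^{(r)}\|\lesssim\|s-f\|+t^r\|f^{(r)}\|. \tag{10}$$

*Proof.* Each element has $\int dx/\omega\ge1$. Cut the elements into countably many intervals $Y$ with $1\le\int_Ydx/\omega\le2$. On each $Y$, $\log\omega$ varies by at most $2/k$. So $\omega\approx|Y|$ there, and $\omega^k$ varies by a bounded factor.

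The function $s^{(p-m)}$ is piecewise of degree $m$. The inverse estimate on each $Y$ therefore proves (9) for $j=p-m$.

For $j<p-m$ put $\nu=\omega^2$, $M_j=\int\nu^j(s^{(j)})^2$ and $g=s^{(j+1)}$. Since $\nu$ vanishes at both endpoints,
$$M_{j+1}=-\int\nu^js^{(j)}\big(\nu g'+(j+1)\nu'g\big),$$
$$\int\nu^j\big(\nu g'+(j+1)\nu'g\big)^2=M_{j+2}-(j+1)\int\nu^{j+1}\nu''g^2 .$$
Hence $M_{j+1}^2\le M_j\big(M_{j+2}+8(j+1)k^{-2}M_{j+1}\big)$. So $M_{j+2}\le bM_{j+1}$ implies $M_{j+1}\le(b+8(j+1)/k^2)M_j$. The increments sum to at most $4$, which proves (9).

For (10), apply on each $Y$ the inequality
$$|Y|^r\|u^{(r)}\|_Y\le\epsilon|Y|^{r+1}\|u^{(r+1)}\|_Y+C_\epsilon\|u\|_Y$$
with $u$ equal to $s$ minus a Taylor polynomial of $f$ of degree $r-1$. We have $\|u\|_Y\le\|s-f\|_Y+|Y|^r\|f^{(r)}\|_Y$. Square, sum over $Y$, and absorb the $\epsilon$ term by (9). ∎

Let $\tau_1\ge\tau_2\ge\cdots$ be the elements of $1/z$, and put $T_J=\tau_1+\dots+\tau_J$. Since $\tau_j\approx\max\{1,1/(jh)\}$, we have $kT_k\approx\Xi$.

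**Lemma 10.** $\|s'\|\lesssim\Xi\|s\|$ for $s\in S$.

*Proof.* Suppose a real matrix $M$ has real eigenvalues and $M+M^\top\succeq0$. Then
$$2\operatorname{tr}(M^\top M)\le\operatorname{tr}\big((M+M^\top)^2\big)\le(2\operatorname{tr}M)^2.$$
So $A_k$ has norm at most $\sqrt2\,\Sigma\sigma$ on $X_k(\sigma)$.

Let $f\in X_k(1/z)$ have norm one, and put $y=\tau_k\le T_k/k$. Applying this bound to the knots $1/z-y$ gives $\|A_kf\|_{(y,\infty)}\le y+\sqrt2T_k$. Lemma 5(a) gives $|\int_y^\infty f|^2\le2T_k/k$, so
$$\|A_kf\|_{(0,y)}\le y+ky+k\sqrt{2T_ky/k}\lesssim T_k .$$
By (7), $v=A_k^{-1}s\in S$ therefore satisfies $\|v\|\lesssim T_k\|s\|$.

Take $t=\delta$. Since $s'=xv'-(k-1)v$, (9) gives $\|s'\|_{(0,a)}\lesssim k\|v\|\lesssim\Xi\|s\|$. Reflection handles $(1-a,1)$. On $(a,1-a)$, (9) gives the factor $1/\delta\lesssim\Xi$. ∎

**Lemma 11.** Let $r\in\{1,2\}$, $S\subset H^r$, and now let $1/\Xi\le t\le1$. There are $\varphi_i\in S$, $0\le i<r$, vanishing to order $r$ at $1$, with
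$$\varphi_i^{(j)}(0)=\delta_{ij}\quad(j<r),\qquad\|\varphi_i^{(j)}\|\lesssim t^{\,i-j+1/2}\quad(j\le r).$$

*Proof.* Call $\psi\in S$ a *layer of slope* $\lambda$ if it vanishes to order $r$ at $1$, $\psi(0)=1$, $\psi'(0)=-\lambda$, and $\|\psi^{(j)}\|\lesssim\lambda^{j-1/2}$ for $j\le r$.

The functions $(1-x)^i$ with $r\le i\le p$ and $(1-x/x_i)_+^p$ with $1\le i\le n$ are layers. Their slopes run from $r$ to $p/x_1$ with bounded successive ratios. If $k\le2r$, then already $p/x_1\approx\Xi$.

Otherwise, for $1\le J\le k-2r$, take the divided difference in $\tau$
$$\psi=T_J^{-1}[\tau_1,\dots,\tau_J]\big(\tau^J(1-\tau x)_+^p\big)\in S.$$
It vanishes to order $r$ at $1$, and $\psi(0)=1$. Moreover,
$$-\psi'(0)=pT_J^{-1}\sum_{i\le i'\le J}\tau_i\tau_{i'}\approx kT_J.$$
Fix $j\le r$ and put $N=k-2j$. With $N-J$ zeros among the nodes,
$$T_J\,U_{k-j}\psi^{(j)}=\pm\frac{p!}{(p-j)!}\,[0,\dots,0,\tau_1,\dots,\tau_J](\tau-x)_+^{p-j}.$$
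By the Hermite–Genocchi formula, this divided difference equals $\binom{p-j}{j}\mathbb E(Z-x)_+^j$. Here $Z=\sum_{i\le J}b_i\tau_i$, and $b$ is uniform on the simplex with $N$ vertices. Minkowski's inequality gives $\mathbb EZ^{2j+1}\lesssim(T_J/k)^{2j+1}$. Hence
$$\|\psi^{(j)}\|^2\lesssim k^{4j}T_J^{-2}\,\mathbb EZ^{2j+1}\lesssim(kT_J)^{2j-1}.$$
So $\psi$ is a layer. Since $T_{J+1}\le2T_J$ and $T_{k-2r}\approx T_k$, the slopes now reach a value $\approx\Xi$, still with bounded ratios.

The largest and smallest slopes have ratio at least $1+1/\rho$. So there are layers $\psi,\tilde\psi$ such that both slopes, and the modulus of their difference, are $\approx1/t$. For $r=1$ take $\varphi_0=\psi$. For $r=2$ take
$$\varphi_1=\frac{\psi-\tilde\psi}{\psi'(0)-\tilde\psi'(0)},\qquad\varphi_0=\psi-\psi'(0)\varphi_1 .\qquad∎$$

## 5. A stable splitting at every scale

The next result says that any splitting $s=f+(s-f)$ into a smooth part and a small part can be carried out inside $S$. In interpolation theory this property is called K-closedness [10].

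**Proposition 12.** Let $r\in\{1,2\}$ and $S\subset H^r$. For $s\in S$, $f\in H^r$ and any $t>0$ there is $w\in S$ with
$$\|s-w\|+t^r\|w^{(r)}\|\lesssim E:=\|s-f\|+t^r\|f^{(r)}\|. \tag{11}$$
If $s,f\in H^r_0$, one can take $w\in H_0^r$.

*Proof.* For $p\le m+2$, (11) holds with $w=\Pi f$ from (F2). In Steps 1–3 assume $p\ge m+3$.

*Step 1: $t\ge\delta$.* Let $P$ be the $L^2$ projection onto $S_{p-r}^m$. Choose $w$ with $w^{(r)}=Pf^{(r)}$ such that $e=f-w$ vanishes to order $r$ at $0$. Let $(-1)^r\psi^{(r)}=e$, with $\psi$ vanishing to order $r$ at $1$. By (F1),
$$\|e\|^2=(e^{(r)},\psi-P\psi)\lesssim\delta^r\|f^{(r)}\|\,\|e\|.$$
This gives (11).

*Step 2: $t<\delta$, smoothing near $0$.* We construct $w\in S$ with two properties:

(i) $\|s-w\|+t^r\|w^{(r)}\|_{(0,a)}\lesssim E$.

(ii) If $s-f$ vanishes to order $r$ at $1$, then $\|w^{(r)}\|_{(1-a,1)}\lesssim\|s^{(r)}\|_{(1-a,1)}$.

Subtracting one polynomial of degree less than $r$ from $s$, $f$ and $w$, we may assume that $f$ vanishes to order $r$ at $1$.

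Put $R_k=a(A_k+a)^{-1}$ on $L^2(I)$. It preserves $S$ and is a contraction by (1). It also induces a contraction on $L^2(1-a,1)$, because $A_kg(x)$ involves $g$ only on $[x,1]$.

Let $g\in H^1$ with $g(1)=0$, and put $u=R_kg$. Then $u\in H^1$, $u(1)=0$ and
$$(x+a)u'-(k-1)u=ag'.$$
This says that $u'=R_{k-1}g'$. Multiplying by $u$ and integrating gives $(k-\frac12)\|u\|\le a\|g'\|$. Iterating, $\|R_k^rf\|\lesssim t^r\|f^{(r)}\|$. Hence $\|R_k^rs\|\lesssim E$.

Define $w=\chi(R_k)s$, where
$$\chi(y)=1-y\quad(r=1),\qquad\chi(y)=(1-y)^2(1+2y)\quad(r=2).$$
Since $y^r$ divides $1-\chi(y)$, we have $\|s-w\|\lesssim E$. Since $1-R_k=A_kR_k/a$, we can write $w=A_k^rv$ with $v\in S$ and $a^r\|v\|\lesssim E$. For $r=1$ and $r=2$ respectively,
$$w'=xv'-(k-1)v,\qquad w''=x^2v''-2(k-2)xv'+(k-1)(k-2)v .$$
Thus (9) gives $t^r\|w^{(r)}\|_{(0,a)}\lesssim t^rk^r\|v\|\lesssim E$, proving (i). Under the hypothesis of (ii), $w^{(r)}=\chi(R_{k-r})s^{(r)}$, which proves (ii).

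*Step 3: $t<\delta$, both ends.* Let $w_1$ be the result of Step 2. Put $f_1=f+\vartheta(w_1-f)$, where $\vartheta$ is a cutoff at scale $t$, supported in $[0,t)$ and equal to $1$ near $0$. By (i) and interpolation on $(0,t)$,
$$\|w_1-f_1\|+t^r\|f_1^{(r)}\|\lesssim E.$$
Also $w_1-f_1$ vanishes near $0$. Apply the mirror image of Step 2 to $(w_1,f_1)$. The result $w$ satisfies $\|s-w\|\lesssim E$, and $t^r\|w^{(r)}\|\lesssim E$ on both end intervals. On $(a,1-a)$ the same bound follows from (10) applied to $w$ and $f$.

*Step 4: boundary conditions, for all $p$.* Let $s,f\in H_0^r$, and let $w$ satisfy (11).

- If $t>1$, replace $w$ by $0$ and use Poincaré's inequality.
- If $t<1/\Xi$, replace $w$ by $s$. Lemma 10, applied $r$ times to $s-w$, gives $t^r\|s^{(r)}\|\lesssim E$.
- Otherwise, the trace inequality for $w-f$ bounds $w^{(i)}$ at both endpoints by $C_mt^{-i-1/2}E$, for $i<r$. Remove these values with the functions of Lemma 11 and their mirror images. ∎

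In Hilbert spaces, splittings at all scales can be assembled into one projection.

**Lemma 13.** Let $H_1\subset H_0$ be continuously embedded Hilbert spaces, and let $S\subset H_1$ be finite-dimensional. Suppose that for all $s\in S$, $f\in H_1$ and $t>0$ some $w\in S$ satisfies
$$\|s-w\|_0^2+t\|w\|_1^2\le b^2\big(\|s-f\|_0^2+t\|f\|_1^2\big).$$
Then some projection $H_0\to S$ has norm at most $2b$ on both $H_0$ and $H_1$.

*Proof.* Write $|\cdot|_i$ for the norm dual to $\|\cdot\|_i$, on $H_i^*$ or on $S^*$. Fix $\alpha_0,\alpha_1>0$ and put
$$N(g)^2=\inf_{f\in H_1}\big(\|g-f\|_0^2/\alpha_0+\|f\|_1^2/\alpha_1\big).$$
For $\lambda\in S^*$, the hypothesis and Cauchy–Schwarz give $|\lambda(s)|\le b(\sum_i\alpha_i|\lambda|_i^2)^{1/2}N(s)$. By Hahn–Banach, $\lambda$ has an extension $\mu\in H_0^*$ with
$$\textstyle\sum_i\alpha_i|\mu|_i^2\le b^2\sum_i\alpha_i|\lambda|_i^2. \tag{12}$$

For a linear extension operator $e:S^*\to H_0^*$ put $q_i^e(\lambda)=|e\lambda|_i^2$. Let $\mathcal C$ be the set of pairs $(q_0,q_1)$ of quadratic forms on $S^*$ such that, for some $e$, both $q_i-q_i^e$ are positive definite. This set is open and convex, and is preserved by adding nonnegative forms.

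We claim that $(4b^2|\cdot|_0^2,\,4b^2|\cdot|_1^2)\in\mathcal C$. If not, separation gives positive linear functionals $\ell_0,\ell_1$ on quadratic forms, not both zero, with
$$\textstyle\sum_i\ell_i(q_i^e)\ge4b^2\sum_i\ell_i(|\cdot|_i^2)\quad\text{for every }e. \tag{13}$$
Two positive semidefinite matrices are simultaneously diagonalizable by congruence. So there is a basis $(\lambda_j)$ of $S^*$ with $\ell_i(q)=\sum_j\alpha_{ij}q(\lambda_j)$ and $\alpha_{ij}\ge0$. Define $e\lambda_j$ by (12) with weights $\alpha_{ij}+\epsilon$. For small $\epsilon>0$, summing over $j$ contradicts (13).

Take $e$ as in the claim. The projection $\pi$ defined by $\lambda(\pi g)=(e\lambda)(g)$ has the required bounds. ∎

**Proof of Theorem 4.** Proposition 12 remains true with the full $H^r$ norm in place of the seminorm: use the triangle inequality for $t\le1$, and $w=0$ for $t>1$. Apply Lemma 13. ∎

**Corollary 14.** The tensor-product spline de Rham complex on $I^d$ [6], generated by $d/dx:W\to Q$, has commuting projections with $L^2$ norm at most $C_m$.

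*Proof.* Let $\pi$ be the projection onto $W$ from Theorem 4 with $r=1$. Then $\pi^\flat g=(\pi\int_0^xg)'$ is an $L^2$-bounded projection onto $Q$, and $\pi^\flat f'=(\pi f)'$. Take tensor products. ∎

## 6. Proofs of Theorems 1 and 3

### Step 1: pressures that vanish on the boundary

Let $\pi$ be the projection onto $W\cap H_0^2$ from Theorem 4. It is bounded on $L^2$ and $H_0^2$, hence on $H_0^1$ by (F4).

Choose $b\in Q_0$ with $\int b=1$ and $\|b\|_{H^1}\lesssim1$. One can use $6x(1-x)$, or a hat function on $I$ with peak at $x_{\lfloor n/2\rfloor}$ when $p=1$. With $\bar g=\int_0^1g$, define
$$\pi^\flat g=\bar g\,b+\Big(\pi\int_0^x(g-\bar g\,b)\Big)'.$$
This is a projection onto $Q_0$, bounded on $L^2$ and $H_0^1$. It satisfies $\pi^\flat f'=(\pi f)'$ for $f\in H_0^1$.

Let $q\in Q_0^{\otimes d}$ have mean zero, and take $u$ from (F3). Define $v_i$ by applying $\pi$ to $u_i$ in direction $i$, and $\pi^\flat$ in all other directions. Then $v$ lies in the space of Theorem 3, and
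$$\|\nabla v\|\lesssim\|q\|,\qquad\operatorname{div}v=(\pi^\flat)^{\otimes d}q=q.$$
This step also holds for $n=1$ when $p\ge3$.

### Step 2: the boundary part

Lemma 11 for $W$, with $t\approx1/\Xi$, gives $\phi_0,\phi_1\in W_0$ with
$$\phi_i'(j)=\delta_{ij}\quad(j=0,1),\qquad\|\phi_i\|\lesssim\Xi^{-3/2},\qquad\|\phi_i'\|\lesssim\Xi^{-1/2}.$$
For $q\in Q$ put $Zq=q(0)\phi_0+q(1)\phi_1$ and $Bq=(Zq)'$. By Proposition 8(a), $\|Z\|\lesssim1/\Xi$ and $\|B\|\lesssim1$. Also $(1-B)Q\subset Q_0$, and $Bq$ has mean zero.

The Gram matrix of the two endpoint evaluations on the orthogonal complement $V\ominus Q$ is $K(V)-K(Q)$. Let $\psi\in V\ominus Q$ be the element of least norm with the same endpoint values as $q$. By Proposition 8(a) and (b),
$$\|\psi\|^2\lesssim\frac{\Xi}{p\Lambda}\|q\|^2\approx\gamma^{-2}\|q\|^2.$$
So $Fq=q-\psi$ defines a linear map $F:Q\to V_0$ with $\|F\|\lesssim1/\gamma$ and $Fq-q\perp Q$.

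### Step 3: tensorization

Let $q\in\mathbf Q$ have mean zero. Write $q=\sum_{e\subset\{1,\dots,d\}}q_e$, where $q_e$ is obtained by applying $B$ in the directions in $e$ and $1-B$ in the others. Every term has mean zero. Step 1 applies to $q_\emptyset$.

For $e\ne\emptyset$ choose $i\in e$. Let $v^e$ have only an $i$th component, obtained from $q$ by applying

- $Z$ in direction $i$,
- $FB$ in the other directions in $e$,
- $1-B$ in the directions outside $e$.

Then $v^e\in\mathbf V$ and $\operatorname{div}v^e-q_e\perp\mathbf Q$. Lemma 10 for $V$ gives
$$\|\nabla v^e\|\lesssim\Xi\|v^e\|\lesssim\gamma^{1-|e|}\|q\|.$$
Summing yields $v\in\mathbf V$ with $(\operatorname{div}v,q)=\|q\|^2$ and $\|\nabla v\|\lesssim\gamma^{1-d}\|q\|$. Hence $\beta\gtrsim\gamma^{d-1}$.

If $q$ vanishes on the faces of codimension two, then $q_e=0$ for $|e|\ge2$. In that case $F$ is never used and $\operatorname{div}v=q$ exactly. This proves Theorem 3.

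### Step 4: the lower bound for $m=p$

Constants in this step are uniform in $m$. The cases $p\le2$ are covered by Step 3, so let $p\ge3$.

Use Lemma 11 on each element separately. For every breakpoint $x_i$ this gives $\phi_i\in W_0$, supported on the adjacent elements, with $\phi_i'(x_j)=\delta_{ij}$ and $\|\phi_i^{(l)}\|\lesssim(h/p^2)^{3/2-l}$ for $l=0,1$.

Redefine $Zq=\sum_iq(x_i)\phi_i$ and $Bq=(Zq)'$. The polynomial trace and inverse inequalities give the earlier bounds with $p^2/h$ in place of $\Xi$. The second bound in Proposition 8(b) gives $\|F\|\lesssim p^{1/2}$. So Step 3 handles the terms $e\neq\emptyset$ at cost $p^{(d-1)/2}$.

The term $q_\emptyset$ now vanishes on the boundary of every cell. On each cell, subtract the multiple of the tensor-product quadratic bubble with the same mean. The difference is handled cell by cell, using Step 1 with $n=1$ and scaling. The sum of the bubbles is handled by Step 1 with degree and multiplicity $2$. Both cost $O(1)$. Hence $\beta\gtrsim p^{-(d-1)/2}$.

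### Step 5: the upper bounds

Let $\kappa\in Q$ and $\kappa^V\in V$ represent evaluation at $0$, and put $\alpha=K_{00}(Q)/K_{00}(V)$. Then
$$\kappa^V\perp V_0,\qquad\|\kappa-\alpha\kappa^V\|=\varepsilon\|\kappa\|.$$
So the orthogonal projection of $\kappa$ onto $V_0$ has norm at most $\varepsilon\|\kappa\|$. From here on, let $\varepsilon$ be the largest value over the $d$ directions.

Put $q_*=\kappa\otimes\dots\otimes\kappa$. For $v\in\mathbf V$, the function $\partial_iv_j$ lies in $V_0$ in each of the $d-1$ directions other than $i$. Therefore
$$|(q_*,\partial_iv_j)|\le\varepsilon^{d-1}\|q_*\|\,\|\partial_iv_j\|. \tag{14}$$
Since $\int q_*=1$ and $\|q_*\|\ge2$, the pressure $q_*-1$ shows that $\beta\le C\varepsilon^{d-1}$. Proposition 8(c) completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 2

Constants may now depend on $G$. The matrix $M=\det(\nabla G)(\nabla G)^{-1}$ and its inverse are Lipschitz. The Piola identities give
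$$\int_\Omega q\operatorname{div}v=\pm\int_{I^d}(q\circ G)\operatorname{div}\big(M(v\circ G)\big),\qquad\operatorname{div}(Mu)=\sum_{i,j}M_{ij}\partial_iu_j .$$
The $H^1$ norms on the two domains are equivalent, and so are the $L^2$ norms modulo constants. The Piola transform sets $v\circ G=M^{-1}u$ with $u\in\mathbf V$. This proves part 1. For part 2 we must estimate the form $(\operatorname{div}(Mu),q)$ on $\mathbf V\times\mathbf Q$.

*Upper bound.* The function $x\kappa$ lies in $V$ and vanishes at $0$. So
$$\|x\kappa\|^2\le(\kappa,x\kappa)=(\kappa-\kappa^V,x\kappa),$$
and hence
$$\|x\kappa\|^2\le\|\kappa-\kappa^V\|^2=\frac{\varepsilon^2}{1-\varepsilon^2}\|\kappa\|^2$$
in each direction, with that direction's $\varepsilon$. Write $M=M(0)+O(|x|)$ and use (14) for the constant part. This gives $\beta_G\le C_G\varepsilon$ when $\varepsilon\le\frac12$. For larger $\varepsilon$ the bound is trivial. Apply Proposition 8(c).

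*Lower bound.* We claim that for each Lipschitz function $\mu$,
$$\sup_{v\in V_0^{\otimes d},\ \|v\|_{H^1}=1}\operatorname{dist}_{H^1}(\mu v,V_0^{\otimes d})\to0\qquad\text{as }ph\to0. \tag{15}$$

In one dimension, let $v\in V_0$ and let $P$ be the $L^2$ projection onto $S_p^{m+1}$. Put $g=\int_x^1(v-Pv)$, which vanishes at both endpoints. Then
$$xv+(k+1)g=A_{k+1}v-(k+1)\int_x^1Pv\ \in V_0 .$$
By (F1), $\|g'\|\lesssim h\|v'\|$. By (F1) and duality, $\|g\|\lesssim h\|v\|$. Applying this linear construction in one coordinate direction proves (15) for coordinate functions $\mu$, with error $O(ph)$.

Induction on the degree of $\mu$ gives (15) for all polynomials. Polynomials are dense in $W^{1,d+1}(I^d)$, and $\|\mu v\|_{H^1}\lesssim\|\mu\|_{W^{1,d+1}}\|v\|_{H^1}$. This proves (15).

Now let $ph\le1$, and let $q\in\mathbf Q$ have mean zero. By Theorem 1 there is $v\in\mathbf V$ with $\|v\|_{H^1}=1$ and $(\operatorname{div}v,q)\ge c_m\|q\|$. Apply (15) to the entries of $M^{-1}$. If $ph$ is small enough, this gives $u\in\mathbf V$ with
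$$\|u\|_{H^1}\lesssim1,\qquad\|\operatorname{div}(Mu-v)\|\le c_m/2.$$
Hence $(\operatorname{div}(Mu),q)\ge\frac12c_m\|q\|$. ∎
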